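\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\der}{{\rm d}}
\newcommand{\Rho}{{\mathsf P}}
\newcommand{\Span}{\mathrm{Span}}

\begin{document}
\title{A short proof of the sharp Goldberg-Sachs theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the sharp Goldberg-Sachs theorem of Gover,
Hill and Nurowski, for complex metrics and for real metrics of every
signature. Along an integrable field of totally null 2-planes the Cotton
tensor equals $5\nabla\psi-4\Lie\psi$, where $\psi$ is the obstruction to
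algebraic speciality. The theorem follows because the curvature of $\nabla$
is a nonzero multiple of $\psi$, while the Lie derivative $\Lie$ is flat. The
same flatness gives the curvature of the characteristic connection. The
converse statements are read off from one coefficient of a polynomial.
Neither spinors nor the Newman-Penrose equations are used.

\vskip5pt\centerline{\small\textbf{MSC classification}: 83C05, 53B30}
\vskip5pt\centerline{\small\textbf{Key words}: Goldberg-Sachs theorem,
Cotton tensor, Bott connection}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The theorem of Goldberg and Sachs \cite{gs} ties the light rays of an empty
spacetime to the algebra of its curvature. With a cosmological constant
allowed, it reads:

\begin{theorem}\label{classical}
On a Lorentzian Einstein 4-manifold with nowhere vanishing Weyl tensor, a
field of null directions is geodesic and shearfree exactly when it consists
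of multiple principal null directions.
\end{theorem}

There are analogs for complex \cite{ph} and Riemannian \cite{pb} metrics. All
of them concern a field $\cN$ of complex \emph{totally null 2-planes},
$g_{|\cN}\equiv0$, and its \emph{integrability}, $[\cN,\cN]\subset\cN$. An
integrable $\cN$ amounts to a shearfree congruence of null geodesics in the
Lorentzian case, and to a hermitian structure in the Riemannian case. In
split signature the notion covers both pseudohermitian structures and
foliations by totally null surfaces (see \cite{optical,ghn}).

We treat these cases together. Throughout, $\cM$ is either a real 4-manifold
with a smooth metric $g$, real or complex valued, or a complex 4-manifold
with a holomorphic metric $g$. Vectors and tensors are complex, and $\cN$ is a
smooth, respectively holomorphic, field of totally null 2-planes. All
questions are local, and we choose the orientation so that $\cN$ is selfdual.

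\section{The sharp versions}
The Einstein equations enter Theorem \ref{classical} only through a few
components of the Cotton tensor $A$. This was found by Kundt and Thompson
\cite{kt} and by Robinson and Schild \cite{rs}. Our aim is to prove the form
of their result given by Gover, Hill and Nurowski
\cite[Theorems 5.21, 5.24, 5.28]{ghn}. The multiplicity of $\cN$ as a
principal plane of the Weyl tensor is recalled in Section \ref{frames}.

\begin{theorem}\label{main}
Consider the following conditions on $(\cM,g,\cN)$:
\begin{itemize}
\item[(0)] $A(X,Y,Z)=0$ for all $X,Y,Z\in\cN$;
\item[(i)] $\cN$ is integrable;
\item[(ii)] $\cN$ is a multiple principal plane at every point.
\end{itemize}
If {\rm (i)} holds, then {\rm (0)} and {\rm (ii)} are equivalent. If $\cN$ has
multiplicity at most two on a dense set, then {\rm (0)} and {\rm (ii)}
together imply {\rm (i)}.
\end{theorem}

The equivalence is what makes the theorem sharp: any hypothesis that leads
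from (i) to (ii) must, given (i), imply (0). The last assertion is the case
$q=2$ of the next theorem, which also contains
\cite[Theorems 5.31, 5.32, Corollary 5.33]{ghn}.

\begin{theorem}\label{converse}
Let $q\in\{2,3,4\}$, and consider the conditions
\begin{itemize}
\item[$(0_2)$] $A(X,Y,Z)=0$ for all $X,Y,Z\in\cN$;
\item[$(0_3)$] $A(\,\cdot\,,Y,Z)=0$ for all $Y,Z\in\cN$;
\item[$(0_4)$] the 2-form $A(X,\,\cdot\,,\,\cdot\,)$ is antiselfdual for all
$X\in\cN$.
\end{itemize}
{\rm (1)} If the multiplicity of $\cN$ is at least two everywhere and at most
$q$ on a dense set, then $(0_q)$ implies that $\cN$ is integrable.\\
{\rm (2)} If $\cN$ is integrable and has multiplicity at least $q$ everywhere,
then $(0_q)$ holds.
\end{theorem}

For $q=2,3,4$ the density assumption is met by the metrics which \cite{ghn}
calls II-, III- and N-generic, respectively.

The hard implication is $\big((0)~\&~{\rm(i)}\big)\Rightarrow{\rm(ii)}$. The
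plan of its proof is classical, and we keep it: the Bianchi identity
prescribes the derivatives along $\cN$ of a Weyl component $\Psi_1$, and the
compatibility condition of this system forces $\Psi_1=0$. The work lies in
evaluating that condition, since the coefficients of the system involve the
derivatives of $\cN$ in transverse directions, and these must be
differentiated again. In \cite{ghn}, following \cite{np}, this is done with a
commutator and three Newman-Penrose equations, after which everything cancels
except $10\Psi_1^2$. The spinor proof of Penrose and Rindler
\cite[(7.3.35)]{pr} (see also \cite{sommers} and \cite[(6.2.17)]{law}) is the
most economical one known to us. It does the same job with the spinor Ricci
identities.

Here this calculation is removed. Let $\omega$ be a 2-form with kernel $\cN$.
Along an integrable $\cN$, both its covariant and its Lie derivative are
multiples of $\omega$, say $\nabla\omega=a\otimes\omega$ and
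$\Lie\omega=b\otimes\omega$. The transverse derivatives in the Bianchi
identity turn out to be just $b-a$, so that (0) becomes
$$\der\Psi_1=(5a-4b)\Psi_1\qquad\text{on }\cN.$$
Now $\der b=0$, because Lie derivatives respect brackets, and
$\der a=2\Psi_1$ is the trace of a $2\times2$ matrix. Hence $\Psi_1=0$.

This use of the Bianchi identity is what we believe to be new. The
ingredients are not. The flatness of the Lie derivative is that of Bott's
partial connection \cite{bott}, and in relativity it underlies Robinson's
theorem on null Maxwell fields \cite{rob}. The consequence
$\der(a-b)=2\Psi_1$ is known in hermitian geometry as a relation between the
Lee form and the Weyl tensor (see \cite{ag}, and compare \cite{lm} for split
signature). Exterior calculus along $\cN$ is used, for example, in
\cite{ara}. Our proof of Theorem \ref{converse} is the usual contraction with
a repeated principal spinor \cite{pr}, rewritten with polynomials.

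Sections \ref{frames} and \ref{proofs} contain the complete proofs. They rely
only on textbook properties of the curvature tensor. In Section \ref{char} we
obtain the formulation by the characteristic connection of \cite{ghn}, and in
Section \ref{real} we return to Einstein metrics and real metrics.

\section{Totally null 2-planes and null frames}\label{frames}
Let $\nabla$ be the Levi-Civita connection,
$R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ its curvature, and
$\Rho=\frac12Ric-\frac1{12}Scal\;g$ the Schouten tensor. The Weyl tensor
$C(S,T,U,V)=g(S,C(U,V)T)$ is defined by
\begin{equation}\label{weyl}
\begin{aligned}
R(U,V)T={}&C(U,V)T+\Rho(V,T)U-\Rho(U,T)V\\
&+g(V,T)\Rho(U,\cdot)^\sharp-g(U,T)\Rho(V,\cdot)^\sharp,
\end{aligned}
\end{equation}
and the Cotton tensor by $A(T,U,V)=(\nabla_U\Rho)(V,T)-(\nabla_V\Rho)(U,T)$.
The contracted second Bianchi identity \cite[Chapter 16]{besse} is
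\begin{equation}\label{bianchi}
A_{bcd}=\nabla^aC_{abcd}.
\end{equation}
In particular $A$ is tracefree and its cyclic sum vanishes.

Any local basis $(m,k)$ of $\cN=\cN^\perp$ extends to a \emph{null frame}
$(m,p,n,k)$, in which the only nonzero products are $g(m,p)=g(n,k)=1$. We fix
such a frame.

Let $W$ be a tracefree tensor with the symmetries of a curvature tensor, for
example $C$ or $\nabla_UC$. Its vanishing trace,
$$W(p,S,m,T)+W(m,S,p,T)+W(n,S,k,T)+W(k,S,n,T)=0,$$
gives for $(S,T)=(m,m)$, $(k,k)$ and $(m,k)$:
\begin{equation}\label{trace}
W(n,m,m,k)=W(p,k,m,k)=0,\qquad W(p,m,m,k)=W(n,k,m,k).
\end{equation}
We put
$$\Psi_0(W)=W(m,k,m,k),\qquad\Psi_1(W)=W(p,m,m,k).$$

For $z\in\mathbb C$ let $m_z=m+zn$ and $k_z=k-zp$. Then $(m_z,p,n,k_z)$ is
again a null frame. The selfdual totally null planes are the $\Span(m_z,k_z)$
and their limit $\Span(n,p)$, and the $m_z\wedge k_z$ span the selfdual
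bivectors. Let $Q_W(z)=W(m_z,k_z,m_z,k_z)$. The $z$-derivative of
$m_z\wedge k_z$ is $p\wedge m_z+n\wedge k_z$, so (\ref{trace}) in the new frame
gives
\begin{equation}\label{quartic}
Q_W'(z)=4W(p,m_z,m_z,k_z).
\end{equation}
When $W=C$ we write simply $\Psi_0$, $\Psi_1$ and $Q$.

The quartic $Q=\Psi_0+4\Psi_1z+\dots$ represents the selfdual Weyl tensor
$C^+$, and its roots define the \emph{principal} planes. The
\emph{multiplicity} of $\cN$ at a point is the order of vanishing of $Q$ at
$z=0$, which is infinite where $C^+=0$. Thus condition (ii) says that
$\Psi_0\equiv\Psi_1\equiv0$.

From the connection we need only the two 1-forms
$$a(U)=g(\nabla_Um,p)+g(\nabla_Uk,n),\qquad\gamma(U)=g(\nabla_Um,k).$$
Modulo $\cN$ we have $\nabla_Um\equiv\gamma(U)n$ and
$\nabla_Uk\equiv-\gamma(U)p$. Hence
\begin{equation}\label{dmk}
\nabla_U(m\wedge k)=a(U)\,m\wedge k+\gamma(U)(p\wedge m+n\wedge k),
\end{equation}
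and $[m,k]\equiv-\gamma(m)p-\gamma(k)n$ modulo $\cN$. We have shown:

\begin{lemma}\label{integrable}
The field $\cN$ is integrable if and only if $\gamma(m)\equiv\gamma(k)\equiv0$.
In that case $\nabla_XY\in\cN$ for all sections $X,Y$ of $\cN$.
\end{lemma}

Both directions of the theorem rest on the next two formulae.

\begin{lemma}\label{two}
In every null frame,
\begin{align}
A(m,m,k)&=\Psi_1(\nabla_mC)-\Psi_0(\nabla_nC),\label{cotton}\\
\Psi_0(\nabla_UC)&=U\Psi_0-2a(U)\Psi_0-4\gamma(U)\Psi_1.\label{leibniz}
\end{align}
\end{lemma}
\begin{proof}
By (\ref{bianchi}),
\begin{align*}
A(m,m,k)={}&(\nabla_mC)(p,m,m,k)+(\nabla_nC)(k,m,m,k)\\
&+(\nabla_pC)(m,m,m,k)+(\nabla_kC)(n,m,m,k).
\end{align*}
The third term vanishes by skew symmetry and the fourth by (\ref{trace}).
Formula (\ref{leibniz}) is the Leibniz rule for $C(m,k,m,k)$, combined with
(\ref{dmk}) and (\ref{trace}).
\end{proof}

\begin{remark}
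The \emph{flip} $(m,p,n,k)\mapsto(k,n,-p,-m)$ gives another null frame with
the same $\cN$, $m_z\wedge k_z$, $a$, $\gamma$, $Q$ and $\Psi_1$. So each
formula proved for $m$ has a twin for $k$.
\end{remark}

\section{Proof of the Goldberg-Sachs theorem for complex metrics}\label{proofs}
\subsection{From integrability to algebraic speciality}\label{forward}
Let $\cN$ be integrable. For a linear form $\lambda$ on $\cN$ we may then
define
$$\der\lambda(m,k)=m\big(\lambda(k)\big)-k\big(\lambda(m)\big)-\lambda([m,k]).$$
This vanishes if $\lambda$ is the restriction to $\cN$ of the differential of
a function.

The 2-forms annihilated by $\cN$ are the multiples of
$\omega=m^\flat\wedge k^\flat$. For sections $X,Y$ of $\cN$ we have
$\iota_Y\Lie_X\omega=\Lie_X\iota_Y\omega-\iota_{[X,Y]}\omega=0$, and
$\Lie_X\omega=\iota_X\der\omega$ is tensorial in $X$. Together with
(\ref{dmk}) and Lemma \ref{integrable} this gives
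\begin{equation}\label{ab}
\nabla_X\omega=a(X)\omega,\qquad\Lie_X\omega=b(X)\omega,\qquad X\in\cN,
\end{equation}
for some linear form $b$ on $\cN$.

\begin{proposition}\label{key}
If $\cN$ is integrable, then $\Psi_0\equiv0$ and
\begin{gather}
\der a(m,k)=2\Psi_1,\qquad\der b(m,k)=0,\label{curv}\\
A(X,m,k)=X\Psi_1-(5a-4b)(X)\,\Psi_1\qquad\text{for }X\in\cN.\label{54}
\end{gather}
\end{proposition}
\begin{proof}
By Lemma \ref{integrable} the operator $R(m,k)$ preserves $\cN$. For
$Z\in\cN$, formula (\ref{weyl}) reduces to
$$R(m,k)Z=C(m,k)Z+\Rho(k,Z)m-\Rho(m,Z)k.$$
So $C(m,k)$ preserves $\cN$ too, and $\Psi_0=g(m,C(m,k)k)=0$. The four
quantities in (\ref{trace}) are the matrix entries of $C(m,k)$ on $\cN$,
whence
\begin{equation}\label{scalar}
C(m,k)Z=\Psi_1Z\qquad\text{for }Z\in\cN.
\end{equation}
As $\Rho$ is symmetric, the trace of $R(m,k)$ on $\cN$ is $2\Psi_1$. The
curvature acts on $m\wedge k$, and so on $\omega$, by this trace. Thus
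(\ref{ab}) gives
\begin{align*}
\der a(m,k)\,\omega&=\big([\nabla_m,\nabla_k]-\nabla_{[m,k]}\big)\omega=2\Psi_1\omega,\\
\der b(m,k)\,\omega&=\big([\Lie_m,\Lie_k]-\Lie_{[m,k]}\big)\omega=0,
\end{align*}
which is (\ref{curv}).

By linearity and the flip it suffices to prove (\ref{54}) for $X=m$.
Differentiate $C(m,k)m=\Psi_1m$ along $m$:
$$(\nabla_mC)(m,k)m+a(m)\Psi_1m+C(m,k)\nabla_mm=(m\Psi_1)m+\Psi_1\nabla_mm.$$
The last terms on the two sides cancel by (\ref{scalar}), so
$\Psi_1(\nabla_mC)=m\Psi_1-a(m)\Psi_1$. Since $\Psi_0\equiv0$, Lemma \ref{two}
now gives
$$A(m,m,k)=m\Psi_1-a(m)\Psi_1+4\gamma(n)\Psi_1.$$
Finally, $\omega(p,n)=1$ and $\nabla$ is torsionless, so
\begin{equation}\label{difference}
(b-a)(m)=(\Lie_m\omega-\nabla_m\omega)(p,n)
=\omega(\nabla_pm,n)+\omega(p,\nabla_nm)=0+\gamma(n).
\end{equation}
Substituting this for $\gamma(n)$ yields (\ref{54}).
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{main}]
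Assume (i), so that $\Psi_0\equiv0$. If $\Psi_1\equiv0$, then (\ref{54}) gives
(0). Conversely, assume (0), and suppose that $\Psi_1\neq0$ at some point.
Near that point (\ref{54}) says that $5a-4b=\der\log\Psi_1$ on $\cN$. Then by
(\ref{curv})
$$0=\der(5a-4b)(m,k)=10\Psi_1,$$
a contradiction.
\end{proof}

\begin{remark}
No leaves or first integrals of $\cN$ were used. The proof therefore needs no
analyticity, and no assumption on the dimension of $\cN\cap\bar\cN$.
\end{remark}

\subsection{From algebraic speciality to integrability}
Now $\cN$ is arbitrary. We compare the quartic $Q$ with the cubic
$$F(z)=A(m_z,m_z,k_z)=F_0+F_1z+F_2z^2+F_3z^3.$$
Below, $O(z^j)$ denotes a polynomial divisible by $z^j$ whose coefficients are
functions on $\cM$. The first lemma only translates the hypotheses.

\begin{lemma}\label{translate}
Condition $(0_q)$ holds if and only if $F=O(z^{q-1})$ both in the chosen frame
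and in its flip.
\end{lemma}
\begin{proof}
We have $F'=A(n,m_z,k_z)+A(m_z,n,k_z)+A(m_z,p,m_z)$. The vanishing of the
trace and of the cyclic sum of $A$ give
\begin{align*}
A(m_z,p,m_z)&=A(n,m_z,k_z)+A(k_z,m_z,n),\\
A(m_z,n,k_z)&=A(n,m_z,k_z)-A(k_z,m_z,n).
\end{align*}
So $F'=3A(n,m_z,k_z)$, and therefore
\begin{gather*}
A(m,m,k)=F_0,\qquad A(n,m,k)=\tfrac13F_1,\\
A(m,m_z,k_z)=F-\tfrac13zF'=F_0+\tfrac23F_1z+\tfrac13F_2z^2.
\end{gather*}
The flip turns the left sides into $A(k,m,k)$, $-A(p,m,k)$ and
$A(k,m_z,k_z)$. This settles $q=2$ and $q=3$. It also settles $q=4$, because a
2-form is antiselfdual exactly when it annihilates every $m_z\wedge k_z$.
\end{proof}

\begin{lemma}\label{leading}
Suppose that $Q=cz^r+O(z^{r+1})$ on an open set, where $r\geq2$ and $c$ is a
function, possibly with zeros. Then on this set
$$F=-\tfrac14r(r-1)\,c\,\gamma(m)\,z^{r-2}+O(z^{r-1}).$$
\end{lemma}
\begin{proof}
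Apply Lemma \ref{two} to the frame $(m_z,p,n,k_z)$ with $z$ constant. By
(\ref{quartic}), $\Psi_0(W)$ and $\Psi_1(W)$ become $Q_W$ and $\frac14Q_W'$.
The forms $a$ and $\gamma$ become polynomials $a_z$ and $\gamma_z$ in $z$, with
$\gamma_0=\gamma$. We obtain
\begin{align*}
F&=\tfrac14Q'_{\nabla_mC}+\tfrac14zQ'_{\nabla_nC}-Q_{\nabla_nC},\\
Q_{\nabla_UC}&=UQ-2a_z(U)Q-\gamma_z(U)Q'=-rc\,\gamma(U)z^{r-1}+O(z^r).
\end{align*}
Insert the second formula into the first. The two terms with $\nabla_nC$ are
$O(z^{r-1})$, and the remaining term gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(1) Suppose that $\cN$ is not integrable. By Lemma \ref{integrable}, after a
flip if necessary, $\gamma(m)$ has no zeros on some nonempty open set. Let $r$
be the least multiplicity of $\cN$ on this set, so that $2\leq r\leq q$. At a
point where it is attained, Lemma \ref{leading} gives $F_{r-2}\neq0$. By Lemma
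\ref{translate} this contradicts $(0_q)$.

(2) Here $\gamma(m)\equiv0$ in the frame and in its flip. Lemma \ref{leading}
with $r=q$ gives $F=O(z^{q-1})$ in both, which is $(0_q)$.
\end{proof}

This also completes the proof of Theorem \ref{main}.

\section{The characteristic connection as a Lie derivative}\label{char}
Let $\cN$ be integrable. Each 1-form $B$ defines a Weyl connection
$$\nabla^B_UV=\nabla_UV+\tfrac12\big(B(U)V+B(V)U-g(U,V)B^\sharp\big),$$
which is torsionless and satisfies $\nabla^Bg=-B\otimes g$. The expression
$g(\nabla^B_UX,Y)$ is skew in the sections $X,Y$ of $\cN$. So $\nabla^B$
preserves $\cN$ in all directions if and only if
$$g(\nabla^B_Um,k)=\gamma(U)+\tfrac12\big(B(m)g(U,k)-B(k)g(U,m)\big)$$
vanishes for all $U$. For $U\in\cN$ it does, by Lemma \ref{integrable}. For
$U=n$ and $U=p$ the conditions are $B(m)=-2\gamma(n)$ and $B(k)=2\gamma(p)$. By
(\ref{difference}) and its flip they mean that
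\begin{equation}\label{B}
B_{|\cN}=2(a-b).
\end{equation}
Hence such connections exist locally, and they all have the same restriction
$\check\nabla_XY=\nabla^B_XY$ to sections $X,Y$ of $\cN$. This restriction is
the \emph{characteristic connection} of \cite{ghn}. It is torsionless, and it
is conformally invariant because the class of Weyl connections is.

Its curvature is found in \cite{ghn} from eight Newman-Penrose equations. We
read it off from (\ref{curv}), and so recover \cite[Theorems 6.2, 6.5]{ghn}.
The indices $I,J,K,L$ refer to the basis $(m,k)$, and
$\check R_{IJ}=\check R^K{}_{IKJ}$ is the Ricci tensor of $\check\nabla$.

\begin{theorem}
The characteristic connection has curvature
$\check R(m,k)=4\Psi_1{\rm Id}_{\cN}$. An integrable $\cN$ is a multiple
principal plane at every point if and only if
$\check\nabla_{[K}\check\nabla_{L]}\check R_{IJ}\equiv0$.
\end{theorem}
\begin{proof}
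Let $X,Y$ be sections of $\cN$. Since $\nabla^B$ is torsionless,
$$(\Lie_XY^\flat)(U)=(\nabla^B_XY^\flat)(U)+g(Y,\nabla^B_UX).$$
The last term vanishes because $\nabla^B$ preserves $\cN$. Using
$\nabla^Bg=-B\otimes g$ we get
$$(\check\nabla_XY)^\flat=\Lie_XY^\flat+B(X)Y^\flat.$$
The Lie derivative is flat, so $\check R(m,k)=\der B(m,k)\,{\rm Id}_{\cN}$, and
$\der B(m,k)=4\Psi_1$ by (\ref{B}) and (\ref{curv}).

It follows that $\check R_{IJ}=4\Psi_1\epsilon_{IJ}$, where $\epsilon$ is skew
and $\epsilon(m,k)=1$. On covariant 2-tensors $\check R(m,k)$ acts as
multiplication by $-8\Psi_1$. Therefore
$$\check\nabla_{[K}\check\nabla_{L]}\check R_{IJ}
=-16\Psi_1^2\,\epsilon_{KL}\epsilon_{IJ}.$$
As $\Psi_0\equiv0$, this proves the second assertion.
\end{proof}

\section{Consequences for Einstein metrics and for real metrics}\label{real}
\subsection{Conditions on the Ricci tensor}
Suppose that $\cN$ is integrable and $Ric_{|\cN}\equiv0$. Then
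$\Rho_{|\cN}\equiv0$, and Lemma \ref{integrable} gives
$(\nabla_X\Rho)(Y,Z)=0$ for $X,Y,Z\in\cN$. So (0) holds. If $g$ is Einstein,
then $\Rho$ is parallel and $A\equiv0$. Theorem \ref{main}, and Theorem
\ref{converse} with $q=4$, now give \cite[Theorems 5.9, 5.10]{ghn}:

\begin{corollary}\label{ricci}
An integrable $\cN$ with $Ric_{|\cN}\equiv0$ is a multiple principal plane at
every point. If $g$ is Einstein and $C^+\neq0$ on a dense set, then {\rm (i)}
and {\rm (ii)} are equivalent.
\end{corollary}

\subsection{Real signatures}
Real metrics of all three signatures are special cases of the above. In the
Lorentzian case $\cN$ corresponds to the real null direction spanning
$\cN\cap\bar\cN$, and Corollary \ref{ricci} gives Theorem \ref{classical}.

In the Riemannian case $\bar\cN$ is a second selfdual totally null plane, with
the same multiplicity as $\cN$. A nonzero quartic has four roots on the
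Riemann sphere, so this multiplicity is at most two wherever $C^+\neq0$.
Theorem \ref{main} thus yields \cite[Theorem 2.1]{ghn}:

\begin{corollary}
Let $(\cM,g,J)$ be a Riemannian almost hermitian 4-manifold, oriented so that
$\cN={\rm T}^{(1,0)}\cM$ is selfdual, and let $C^+\neq0$ on a dense set. Then
each of the conditions {\rm (0)}, {\rm (ii)} and the integrability of $J$
follows from the other two.
\end{corollary}

\end{document}
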